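# CONDENSATION OF MATTER AND POINTWISE TRAPPED SURFACES WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trapped surfaces in conformally flat initial data. The rest mass $M$ of any bounded region is at most twice its size $Rad$. On a maximal slice, if $M/Rad$ exceeds an explicit constant smaller than 2, the data contain a surface that is trapped at every point, and hence an apparent horizon. No symmetry, convexity or pointwise concentration of matter is assumed, and the matter may move. For a region with equipotential boundary, $M\ge\frac95Rad$ forces a minimal surface in both the quasi-polar and the maximal gauge. The known condition $M\ge Rad$ for averaged trapping is shown not to force a horizon. We also give a criterion that allows for gravitational radiation.

## 1. INTRODUCTION

A body that is heavy enough for its size is expected to form a black hole. Thorne's **hoop conjecture** [1] expresses this in terms of event horizons. Seifert's **trapped surface conjecture** [2] asks for a trapped surface, and so can be examined on one Cauchy slice. For momentarily static spherical bodies, Bizoń, Malec and Ó Murchadha [3] proved that $M\le2L$ and that $M>L$ implies trapping, where $L$ is the proper radius.

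Malec, Koc and Flanagan [4] extended this analysis to conformally flat geometries whose equipotential surfaces (level surfaces of the conformal factor) are all convex. There $L$ is replaced by a size $Rad$. Koc [5] treated the **quasi-polar gauge**, where he obtained $M\le 2Rad$ and showed that $M\ge Rad$ makes the boundary trapped **on average**. Averaged trapping does not suffice for the singularity theorems, and can even occur in flat spacetime [6]. The pointwise criteria of Malec [4] and of Malec and Xie [7] need an extra term, which contains the maximum of the weighted mean curvature of the surface being tested.

The theorem of Schoen and Yau [8] and its extension [9] need no symmetry. However, they require a pointwise lower bound on the density, and no maximal data satisfy their hypotheses [9]. Other criteria assume axial symmetry [10], compare quasi-local masses or capacities [11], or concern special families of nearly critical vacuum data [12]. To our knowledge, a ratio $M/Rad$ alone has not been shown to force a horizon in nonspherical data.

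We prove such a result. The definition of $Rad$ is extended to all bounded regions, and $M\ge c\,Rad$ is shown to be sufficient with the following constants $c$.

| Boundary of the region | Minimal surface (quasi-polar or maximal slice) | Trapped surface and apparent horizon (maximal slice) |
|---|---|---|
| Equipotential, of any shape | $9/5$ | $1.99$ |
| Arbitrary | $1.98$ | $1.999$ |

Since $M\le2Rad$ always holds and is sharp, the essential point is that $c<2$. For momentarily static data the minimal surfaces are themselves apparent horizons.

Section 2 fixes the notation and compares the metric with a round three-sphere. Section 3 produces trapped surfaces from a narrow throat. Sections 4 and 5 establish the two rows of the table. Section 6 shows that $c=1$ fails, and Section 7 drops conformal flatness.

## 2. PRELIMINARIES

We take smooth data $(g,K)$ on $\Sigma=\mathbb R^3$, in geometric units, with
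$$g=\Phi^4\delta,\qquad \Phi=\Phi_\infty+O(|x|^{-1}),\quad \Phi_\infty>0,\qquad \nabla\Phi,\ K=O(|x|^{-2}).$$
The symbols $\nabla,\Delta,dx$ refer to the flat metric. The symbols $D,dV,dA$, the norms $\|\cdot\|_p$ and the area $|\partial E|$ refer to $g$. Put $\tau={\rm tr}K$ and $Z=|K|^2-\tau^2$. The Hamiltonian constraint reads
$$R=16\pi\rho+Z,\qquad -\Delta\Phi=4\pi\mu,\qquad d\mu=\frac{R\,\Phi^5}{32\pi}\,dx .\tag{2.1}$$

**Throughout we assume $\rho\ge0$ and $Z\ge0$.** The second condition holds in the maximal gauge $\tau=0$. It also holds in the quasi-polar gauge, where $\tau=K(n,n)$ for the unit normal $n$ of the equipotential surfaces. The matter current is unrestricted.

Let $S$ be a closed embedded surface, possibly disconnected, which is the boundary of a connected neighbourhood of infinity. Let $H$ be its mean curvature for the normal pointing towards infinity. We call $S$ **trapped** if the outgoing future and past null expansions $\vartheta_\pm=H\pm{\rm tr}_SK$ are negative at every point. An **apparent horizon** is a closed surface with $\vartheta_+=0$.

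By [13], a compact region with $\vartheta_+<0$ on its inner boundary and $\vartheta_+>0$ on its outer boundary contains a smooth apparent horizon. Large spheres have $\vartheta_+>0$, so every trapped surface yields an apparent horizon.

The traceless part $K^\circ$ of $K$ satisfies $|K^\circ(n,n)|^2\le\frac23|K^\circ|^2=\frac23Z+\frac49\tau^2$ for any unit vector $n$. Hence, on every surface,
$$|{\rm tr}_SK|=\left|\tfrac23\tau-K^\circ(n,n)\right|\le h_0:=\sqrt{2Z/3}+\tfrac43|\tau| .\tag{2.2}$$

**Mass and size.** For a bounded set $A$ let
$$b(A)=\Big\langle\sup_{x\in A}\xi\cdot x\Big\rangle,\qquad b(\emptyset)=0,$$
where the brackets denote the average over unit vectors $\xi$. This is half the flat mean width. A segment of length $l$ has $b=l/4$, so ${\rm diam}\,A\le4b(A)$. For a nonempty bounded open set $\Omega$ define
$$M=\int_\Omega\rho\,dV,\qquad Rad=\int_0^\infty 2t\,b(\Omega_t)\,dt,\qquad \Omega_t=\{x\in\Omega:\Phi>t\}.\tag{2.3}$$

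The total flat mean curvature of a convex surface is $8\pi b$. Integration by parts therefore shows that $Rad$ equals the size (3.10) of [5] whenever the latter is defined. For a centred ball in spherical symmetry, $Rad=L$. Our theorems are invariant under separate constant rescalings of $x$ and $\Phi$, so we may impose two normalizations.

**Energy.** Put $I[f]=\frac1{4\pi}\int|\nabla f|^2dx$ for decaying $f$. Integration by parts in (2.1) gives
$$4\pi I[\Phi u]=\int\Big(|Du|^2+\frac R8u^2\Big)dV .\tag{2.4}$$
The sharp Sobolev inequality [14] states that
$$\int u^6dV=\int(\Phi u)^6dx\le C_0\,I[\Phi u]^3,\qquad C_0=\frac{1024}{27\pi}.\tag{2.5}$$

**Comparison with a three-sphere.** Let $\nu$ be a positive measure on $\bar A$ with total mass $F$, potential $U(x)=\int d\nu(x')/|x-x'|$, and finite energy $I[U]=\int U d\nu$. Normalize $F=b(A)=1$.

The projection of $\nu$ on the direction $\xi$ lies in an interval of half-length $\beta(\xi)$, where $\langle\beta\rangle=1$ and $\beta\le2$. Plancherel's theorem in polar coordinates shows that almost every projection has a square integrable density $k_\xi$, and that
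$$I[U]=\frac1\pi\Big\langle\int_{\mathbb R}|\hat\nu(s\xi)|^2ds\Big\rangle=2\Big\langle\int k_\xi^2\,ds\Big\rangle .$$
This identity is standard in the theory of projections [15]. Put
$$z=2\int\Big(k_\xi-\frac1{2\beta}\Big)^2ds=2\int k_\xi^2\,ds-\frac1\beta,$$
with the integrals taken over the interval. Then
$$d:=I[U]-1=\big\langle z+(\beta-1)^2/\beta\big\rangle\ge0 .$$

Measure $s$ from the midpoint of the interval. The function $s^2-\beta^2/3$ has mean zero and squared $L^2$ norm $8\beta^5/45$. The Schwarz inequality gives
$$3\int s^2k_\xi\,ds\le\beta^2+2\sqrt{\beta^5z/5}\le\beta^2+\frac{\beta^5}{20}+4z .$$
For $0<\beta\le2$ we have
$$\beta^2\le1+2(\beta-1)+2\frac{(\beta-1)^2}\beta,\qquad \beta^5\le1+5(\beta-1)+52\frac{(\beta-1)^2}\beta .$$
The second bound follows from $\beta^5-1-5(\beta-1)=(\beta-1)^2(\beta^3+2\beta^2+3\beta+4)$.

The variance of $\nu$ about its centre of mass $x_0$ is three times the mean variance of its projections. It is therefore at most $\frac{21}{20}+5d$. Jensen's inequality gives $U(x)\ge(\int|x-x'|^2d\nu)^{-1/2}$. Undoing the normalization, we arrive at the following.

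**Lemma 1.** *With $b=b(A)$, the number $d=b\,I[U]/F^2-1$ is nonnegative, and*
$$U\ge\varphi:=\frac F{\sqrt{|x-x_0|^2+\sigma^2}},\qquad \sigma=b\sqrt{1.05+5d}.$$
*The metric $\varphi^4\delta$ is that of a round three-sphere of radius $a=F^2/2\sigma$.*

Write $v_A$ for the equilibrium potential of $A$, and ${\rm cap}\,A=I[v_A]$. For the equilibrium measure, $d\ge0$ is Szegő's inequality ${\rm cap}\,A\le b(A)$ [16].

## 3. A NARROW THROAT FORCES TRAPPING

We use the prescribed mean curvature functional [17], familiar from Gromov's $\mu$-bubbles [18]:
$$J(E)=|\partial E|+\int_Eh\,dV,\qquad h\ge0\ \text{smooth}.$$
In three dimensions, a set that minimizes $J$ locally has a smooth embedded boundary with $H=-h$ [17].

Let $\lambda\ne0$ be a finite measure with $d\lambda\le dV$. Suppose that $|\partial E|\ge\mathcal A$ for all bounded $E$ with $\lambda(E)=\frac12\lambda(\Sigma)$. Suppose also that some bounded set $E_0$ satisfies
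$$\lambda(E_0)\ge\tfrac12\lambda(\Sigma),\qquad J(E_0)<\mathcal A .\tag{3.1}$$

Choose a coordinate ball $B\supset E_0$ so large that the coordinate spheres near $\partial B$ have $H>0$. Minimize $J$ among sets $E\subset B$ of finite perimeter with $\lambda(E)\ge\frac12\lambda(\Sigma)$. A minimizer exists by compactness and lower semicontinuity. It has $J(E)<\mathcal A$, so the constraint holds strictly.

For a slightly smaller concentric ball $B'$, the set $E\cap B'$ is then admissible. Apply the divergence theorem on $E\setminus B'$ to the unit normal of the coordinate spheres. It shows that $J(E\cap B')<J(E)$ unless $E\setminus B'$ is a null set. Thus $E$ stays away from $\partial B$ and is an unconstrained local minimizer.

For $h=0$, the boundary $\partial E$ is a stable minimal surface. If (3.1) holds with $h_0$ in place of $h$, it also holds for some smooth $h>h_0$. By (2.2), the boundary of the unbounded component of $\Sigma\setminus\bar E$ is then trapped. This proves:

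**Lemma 2.** *If (3.1) holds with $h=0$, there is a closed stable minimal surface. If it holds with $h=h_0$, there is a trapped surface.*

We shall take $E_0$ among the sets $E_s=\{u>s\}$. Here $u$ is Lipschitz, $0<u\le1$, $u=O(|x|^{-1})$ and $\nabla u=O(|x|^{-2})$. Put $\psi=\min(u,1-u)$, and assume that for some number $q$
$$\int_{u=s}|Du|\,dA\le4\pi q\quad\text{for almost every }s\in(0,1),\tag{3.2}$$
$$I[\Phi\psi]\le q,\qquad \int Zu^2dV\le32\pi q .\tag{3.3}$$
Note that $q>0$, because $\psi\not\equiv0$.

The Schwarz inequality and (3.2) give $|\partial E_s|^2\le4\pi q\int_{u=s}|Du|^{-1}dA$. The coarea formula and (2.5) then yield
$$\int_0^1\min(s,1-s)^6\,|\partial E_s|^2ds\le4\pi q\int\psi^6dV\le4\pi C_0q^4<152\,q^4 .$$
The integral of the weight over $(0,\frac23)$ is $(2^{-6}-3^{-7})/7>1/462$. Over $(\frac12,\frac23)$ it is $(2^{-7}-3^{-7})/7>1/1000$. Consequently
$$|\partial E_s|<265\,q^2\ \text{ for some }s\in(0,\tfrac23),\qquad |\partial E_s|<400\,q^2\ \text{ for some }s\in(\tfrac12,\tfrac23).\tag{3.4}$$

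To include the extrinsic curvature, put
$$I=I[\Phi u],\qquad y=\sqrt{2q}+\tfrac14\|\tau\|_2 .$$
From (2.2) and (3.3) we get $\|h_0u\|_2\le\sqrt{32\pi/3}\;y$. By convexity, $u^{-1/3}\le u+1.52\,\psi$ for $\frac12\le u\le1$. So for $s\ge\frac12$,
$$\int_{E_s}h_0\,dV\le\|h_0u\|_2\,\|u+1.52\,\psi\|_6^3\le\sqrt{\frac{32\pi C_0}3}\;y\,\big(\sqrt I+1.52\sqrt q\big)^3 .$$
Since $q\le y^2/2$, the second level in (3.4) satisfies
$$|\partial E_s|+\int_{E_s}h_0\,dV<100\,y^4+20.2\,y\,\big(\sqrt I+1.08\,y\big)^3 .\tag{3.5}$$

Now suppose that $\Phi u\ge\varphi$, where $\varphi^4\delta$ is round with radius $a$. Take $d\lambda=\varphi^6dx$, which has total mass $2\pi^2a^3$. A set filling half of the three-sphere has boundary area at least that of the equator. As $\Phi\ge\varphi$, we may take $\mathcal A=4\pi a^2$.

Where $u\le\frac23$ we have $u\le2\psi$. Hence, for $s\le\frac23$,
$$\lambda(\Sigma\setminus E_s)\le\int_{u\le2/3}u^6dV\le64\,C_0q^3<773\,q^3 .$$
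If $q\le0.217a$, this is less than $\pi^2a^3$, and also $265q^2<4\pi a^2$.

If instead $y\le0.101$, $I\le1.006$ and $a\ge0.475$, then again $q\le0.217a$. Moreover the right side of (3.5) is below $2.82$, while $4\pi a^2>2.83$. Lemma 2 applies in both cases.

**Lemma 3.** *Assume (3.2), (3.3) and $\Phi u\ge\varphi$.*

*(i) If $q\le0.217\,a$, there is a closed stable minimal surface.*

*(ii) If $y\le0.101$, $I\le1.006$ and $a\ge0.475$, there is a trapped surface.*

## 4. SUFFICIENT CONDITION

Let $\Omega$ have a smooth boundary $S$ on which $\Phi$ takes a constant value $\Phi_S$. Its shape and topology are arbitrary. The minimum principle gives $\Phi\ge\Phi_S$ in $\Omega$, so
$$r:=\Phi_S^2\,b(\Omega)\le Rad .$$
In spherical symmetry $r$ is the areal radius. Normalize $\Phi_S=b(\Omega)=1$, and write ${\rm cap}\,\Omega=1-e$ with $e\ge0$.

Take $u=1$ in $\Omega$ and $u=v_\Omega/\Phi$ outside. The maximum principle gives $u\le1$. Define $q=I-M/2$. By (2.4),
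$$4\pi q=\int_{\Sigma\setminus\Omega}\Big(|Du|^2+\frac R8u^2\Big)dV+\frac18\int_\Omega Z\,dV .\tag{4.1}$$
This implies (3.3), since $\psi\le u$, $\psi=0$ in $\Omega$, and $Z\le R$.

Outside $\Omega$ we have $D^aD_au=Ru/8\ge0$. The flux $\int_S|Du|\,dA$ therefore equals the first integral in (4.1), and the flux through any lower regular level is no larger. This proves (3.2).

Let $t>1$ be a regular value of $\Phi$. Outside $\Omega_t$ we have $\Phi\ge t\,v_{\Omega_t}$, with equality on $\partial\Omega_t$. Comparing normal derivatives shows that the flat flux of $-\nabla\Phi$ through $\partial\Omega_t$ is at most $4\pi t\,{\rm cap}\,\Omega_t\le4\pi t\,b(\Omega_t)$. Integration over $t$ gives
$$\frac1{4\pi}\int_\Omega|\nabla\Phi|^2dx\le\frac{Rad-1}2 .$$
It follows that
$$I\le1-e+\frac{Rad-1}2,\qquad 2q+2e\le Rad+1-M .\tag{4.2}$$

Lemma 1, applied to the equilibrium measure of $\Omega$, gives $\Phi u\ge v_\Omega\ge\varphi$ with
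$$a=\frac{(1-e)^2}{2\sigma},\qquad \sigma^2=1.05+\frac{5e}{1-e}.$$

Suppose first that $M\ge Rad+\frac45$. Then $q+e\le0.1$ and $\sigma\le1.025+3e$. Therefore
$$\frac qa\le\frac{2(0.1-e)(1.025+3e)}{(1-e)^2}\le0.205,$$
and Lemma 3(i) applies.

Suppose next that $\sqrt{2Rad-M}+\frac14\|\tau\|_2\le\frac1{10}\sqrt{Rad}$. By (4.2),
$$(Rad-1)+2q+2e\le2Rad-M\le Rad/100 .$$
Hence $Rad\le100/99$ and $e\le0.005$. This gives $y\le\frac1{10}\sqrt{Rad}<0.101$, $I<1.006$ and $a>0.477$, so Lemma 3(ii) applies. We have established:

**Theorem 1.** *Let $\Omega$ be bounded by a smooth equipotential surface of any shape. Then $M\le Rad+r$.*

*(i) The slice contains a closed stable minimal surface if*
$$M\ge Rad+\tfrac45\,r ,$$
*and in particular if $M\ge\frac95Rad$.*

*(ii) The slice contains a trapped surface and an apparent horizon if*
$$\sqrt{2Rad-M}+\tfrac14\|{\rm tr}K\|_2\le\tfrac1{10}\sqrt{Rad}.$$
*On a maximal slice this condition is $M\ge1.99\,Rad$.*

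**Remark.** Part (i) covers markedly nonspherical bodies. For a smoothed shell $\Phi=\varepsilon+v_\Omega$ with $K=0$, the ratio $M/Rad$ tends to $2\,{\rm cap}\,\Omega/b(\Omega)$ as $\varepsilon\to0$. For a prolate spheroid with axis ratio $2:1$ this limit exceeds $1.9$.

In the quasi-polar gauge, $\vartheta_+=H$ is guaranteed only on equipotential surfaces. The minimal surface in (i) need not be one of them, which is why (ii) is stated separately.

## 5. ARBITRARY BODIES

Now let $\Omega$ be any nonempty bounded open set. Introduce the measure $dG=\frac12\rho\Phi^4dx$. Then $\Phi\,dG\le d\mu$, and
$$M=2\int_0^\infty2t\,G(\Omega_t)\,dt .\tag{5.1}$$

Fix $A=\Omega_t$ with $G_A=G(A)>0$, and put $b=b(A)$. A bar will denote the average over $A$ with respect to $G$. By the maximum principle,
$$\Phi(x)\ge\int_A\frac{\Phi(x')\,dG(x')}{|x-x'|}.$$
Divide by $\Phi(x)$, integrate over $A$ with respect to $G$, and symmetrize:
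$$G_A\ge\int_A\!\int_A\frac12\Big(\frac{\Phi(x)}{\Phi(x')}+\frac{\Phi(x')}{\Phi(x)}\Big)\frac{dG(x)\,dG(x')}{|x-x'|}.$$

Write the symmetrized factor as $1$ plus a nonnegative remainder. We estimate the first part by Lemma 1, and the second by $|x-x'|\le4b$. The result is
$$G_A\Big(1+\frac\Theta4\Big)\le b,\qquad \Theta=\overline\Phi\;\overline{\Phi^{-1}}-1\ge0 .\tag{5.2}$$
Together with (5.1), this proves $M\le2Rad$.

Assume now that $M\ge2(1-\eta)Rad$, with $0<\eta\le1/100$. By (5.1), some nonempty $A=\Omega_t$ has $G_A\ge(1-\eta)b$. Then (5.2) gives $G_A\Theta\le4\eta b$, so $\Phi$ is nearly constant on most of the matter in $A$. We next discard the part where it is large.

Put $\ell^2=\overline\Phi/\overline{\Phi^{-1}}$ and $w=\Phi/\ell$. Then
$$\overline{(w-1)^2/w}=2\sqrt{1+\Theta}-2\le\Theta .$$
Let $\nu$ be the restriction of $\Phi\,dG$ to $A\cap\{w<2\}$. Put $F=\int d\nu$ and $N=\int\Phi\,d\nu$. For all $w>0$,
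$$1-(2w-w^2)_+=\min\{1,(w-1)^2\}\le2(w-1)^2/w .$$
Therefore
$$\frac{F^2}N\ge\frac{2F}\ell-\frac N{\ell^2}=\int_A(2w-w^2)_+\,dG\ge G_A-2G_A\Theta\ge(1-9\eta)\,b .\tag{5.3}$$

Let $U$ be the potential of $\nu$, and define
$$W=\Phi-U>0,\qquad \omega=\mu-\nu\ge0,\qquad u=U/\Phi,\qquad q=\int W d\nu=N-I .$$
The function $u$ is $C^1$ and satisfies, weakly,
$$-\nabla\cdot(\Phi^2\nabla u)=4\pi(W\nu-U\omega).\tag{5.4}$$

Test (5.4) with $\min\{(u-s_1)_+,\,s_2-s_1\}$, where $0<s_1<s_2<1$. This gives
$$\int_{s_1<u<s_2}|Du|^2dV\le4\pi q\,(s_2-s_1),$$
and (3.2) follows from the coarea formula.

Testing (5.4) with $u$, and adding $4\pi\int(1-u)W d\nu$ to both sides, gives
$$\int|Du|^2dV+4\pi\int\Phi u^2d\omega+4\pi\int\Phi(1-u)^2d\nu=4\pi q .$$
Here $4\pi\Phi(d\omega+d\nu)=\frac18R\,dV$ and $4\pi\Phi\,d\omega\ge\frac18Z\,dV$. Both inequalities (3.3) follow.

Normalize $F=b=1$. Lemma 1 gives $\Phi u=U\ge\varphi$, with
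$$I=1+d,\qquad a=\frac1{2\sqrt{1.05+5d}},\qquad d\ge0 .$$
By (5.3), $q+d=N-1\le9\eta/(1-9\eta)$.

For $\eta=1/100$ we get $q+d<0.1$. Hence $q/a\le2(0.1-d)(1.025+2.5d)\le0.205$, and Lemma 3(i) applies.

For $\eta=1/2000$ we get $q+d<0.005$. If $\tau=0$, then $y<0.1$, $I<1.005$ and $a>0.48$, so Lemma 3(ii) applies. We obtain the main result.

**Theorem 2.** *Every nonempty bounded open set $\Omega$ satisfies $M\le2Rad$.*

*(i) If $M\ge1.98\,Rad$, the slice contains a closed stable minimal surface.*

*(ii) If the slice is maximal and $M\ge1.999\,Rad$, it contains a trapped surface and an apparent horizon.*

**Remark.** These hypotheses can be met. Let $\chi$ be smooth, concave and nondecreasing, with $\chi(t)=t$ for $t\le1$ and $\chi$ constant for $t\ge1+\varepsilon$. Take $\Phi=\varepsilon+\chi(1/|x|)$ and $K=0$. The unit ball then has $M\ge2$ and $Rad\le(1+2\varepsilon)^2$.

One may add to $\Phi$ the potential of any smooth nonnegative source of compact support, provided that this potential is small on the unit ball. The source may include arbitrarily dense filaments crossing the throat. One may also introduce any traceless $K$ with $|K|^2\le\varepsilon R$, defining the density and current by the constraints. For small $\varepsilon$ the hypothesis of (ii) survives both changes.

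## 6. AVERAGED TRAPPING IS NOT ENOUGH

We construct momentarily static data that satisfy all the hypotheses of Theorem 1 of [5] but have no horizon.

Fix a unit vector $\xi$, and define $p(x)\ge0$ by $|x-p\,\xi/4|=p$. The function $p$ is convex and homogeneous of degree one, and $|x|\le5p/4$. Its level sets are spheres of radius $p$. With $n$ their outward normal,
$$\nabla p=\frac n{1+n\cdot\xi/4},\qquad |\nabla p|\le\frac43 .$$
Convexity gives $p\,\Delta p\ge2|\nabla p|\ge\frac32|\nabla p|^2$. This says that $p^{-1/2}$ is superharmonic away from the origin.

Choose a smooth, convex, nondecreasing function $j$ with $j=1-\varepsilon$ near $0$ and $j(p)=p$ for $p\ge1$. Then $j\ge p$ and $j-pj'\ge0$. Set
$$K=0,\qquad \Phi=\varepsilon+P^{-1/2},\qquad P=j(p)+\tfrac14\varepsilon^2|x|^2 .$$
These data are smooth and asymptotically flat. Their equipotential surfaces are convex, because $P$ is convex.

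We check that $\rho\ge0$. The derivative of $j^{-1/2}$ with respect to $p^{-1/2}$ is $j'\,(p/j)^{3/2}$, which is nonnegative and nondecreasing in $p$. Thus $f_1=j(p)^{-1/2}$ is a concave nondecreasing function of $p^{-1/2}$, and so it is superharmonic. With $f_2=2/(\varepsilon|x|)$ we have $P^{-1/2}=(f_1^{-2}+f_2^{-2})^{-1/2}$. This is concave and increasing in $(f_1,f_2)$, so $\Delta\Phi\le0$.

The coordinate spheres about the origin have $H=2(\Phi+2x\cdot\nabla\Phi)/(|x|\Phi^3)$. Since $P^{3/2}\ge p\,\varepsilon|x|/2\ge\frac25\varepsilon|x|^2$,
$$\Phi+2x\cdot\nabla\Phi=\varepsilon+P^{-3/2}\Big(j-pj'-\tfrac14\varepsilon^2|x|^2\Big)\ge\tfrac38\,\varepsilon>0 .$$
Every closed surface touches one of these spheres from the inside, at its farthest point from the origin. It has $H>0$ there, so it is neither minimal nor trapped.

Finally take $\Omega=\{P<1+\varepsilon\}$. As $\varepsilon\to0$, its boundary tends smoothly to the unit sphere $\{p=1\}$, and $Rad\to1$. Near the boundary $j(p)=p$, so $|\nabla\Phi|\to\frac12|\nabla p|$ there. The mass $M$ is at least $\Phi_S/2\pi$ times the flat flux of $-\nabla\Phi$ through the boundary. Hence
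$$\liminf_{\varepsilon\to0}M\ge\frac12\int_{-1}^1\frac{ds}{1+s/4}=2\ln\frac53>1.02 .$$

**Theorem 3.** *For every $c<2\ln\frac53$ there are smooth, asymptotically flat, conformally flat data with $K=0$, $\rho\ge0$ and convex equipotential surfaces, such that $M>c\,Rad$ inside one of these surfaces, while the slice contains no closed minimal or trapped surface.*

## 7. GENERALIZATION

Let $\Sigma$ now be any complete asymptotically flat slice with one end and no boundary, still with $\rho\ge0$ and $Z\ge0$. Write $g=\Phi^4\tilde g$ with $\tilde g$ asymptotically flat and scalar-flat, which is possible because $R\ge0$. We keep the falloff of Section 2 and assume $\tilde g-\delta=O(|x|^{-1})$, with the corresponding decay of derivatives. The metric $\tilde g$ describes the radiation. We use it in place of the flat metric to define $I[f]$, $v_A$ and ${\rm cap}\,A$.

Identity (2.4) is unchanged. Inequality (2.5) holds with a best constant $\Gamma^2C_0$. The number $\Gamma$ is finite, depends only on the conformal class, and equals 1 in the conformally flat case. Lemma 2 remains valid, and the right sides of (3.4) and (3.5) are multiplied by $\Gamma$.

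Let $\Omega$ be any bounded connected region with smooth boundary. Let $\mathcal A$ be the infimum of $|\partial E|$ over bounded sets $E$ that contain exactly half of the proper volume of $\Omega$. As the size we take a capacitary integral of Maz'ya's type [19],
$$Rad_c=\int_0^\infty2t\,{\rm cap}\,\Omega_t\,dt .$$
For flat $\tilde g$ we have $Rad_c\le Rad$.

Let $u=1$ in $\Omega$, and let $u$ be the decaying solution of $D^aD_au=Ru/8$ outside. As in Section 4, (4.1), (3.2) and (3.3) hold with $q=I-M/2$.

This $u$ minimizes (2.4) among decaying functions that are at least 1 on $\Omega$, because truncation at 1 does not increase the energy. One competitor is $f/\Phi$ with $f=\int_0^\infty v_{\Omega_t}dt$. For $t\le t'$, the Dirichlet product of $v_{\Omega_t}$ and $v_{\Omega_{t'}}$ is $4\pi\,{\rm cap}\,\Omega_{t'}$. Thus $I[f]=Rad_c$, and
$$I\le Rad_c,\qquad 0<2q\le2Rad_c-M .$$

We apply Lemma 2 with $\lambda$ the proper volume restricted to $\Omega$. Every $E_s$ contains $\Omega$, so only the bound on $J$ is needed. It follows from (3.4) and (3.5), using $265/4<81$ and
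$$100y^4+20.2\,y(\sqrt I+1.08y)^3\le21\,y(\sqrt I+2y)^3 .$$

**Theorem 4.** *Without conformal flatness, $M<2Rad_c$. There is a closed stable minimal surface if*
$$M\ge2Rad_c-\tfrac19\sqrt{\mathcal A/\Gamma}.$$
*There are a trapped surface and an apparent horizon if*
$$21\,\Gamma\,Y\big(\sqrt{Rad_c}+2Y\big)^3\le\mathcal A,\qquad Y=\sqrt{2Rad_c-M}+\tfrac14\|{\rm tr}K\|_2 .$$

Both conditions can be met for every $\tilde g$ and $\Omega$. For $K=0$ and smoothed shells $\Phi=\varepsilon+v_\Omega$, with the matter just inside $\Omega$, the difference $2Rad_c-M$ tends to zero with $\varepsilon$, while $\mathcal A$ stays bounded away from zero.

## 8. SUMMARY

For conformally flat maximal data, a sufficiently large ratio of rest mass to size in any bounded region forces an apparent horizon (Theorem 2). An equipotential boundary gives better constants and also permits ${\rm tr}K\neq0$ (Theorem 1). In the presence of radiation the criterion involves, in addition, a conformal invariant and the area needed to bisect the body (Theorem 4).

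The surfaces are found by minimization, and we do not claim that they enclose the whole body. Nor do we claim that the sufficient constants are optimal. For momentarily static data with equipotential boundary, Theorems 1 and 3 place the optimal constant between $2\ln\frac53$ and $\frac95$. It is thus strictly larger than its spherical value 1, and its exact value remains open.
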